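# Energy Flux and the Persistence of the Bottleneck Effect in Turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

The compensated energy spectrum of turbulence has a hump at the end of the inertial range, known as the bottleneck. Verma and Donzis argued from a one-loop flux integral that the hump disappears once the inertial range exceeds about four decades. We prove that in this formalism it persists. With or without molecular damping of the triads, every stationary spectrum at large Reynolds number has a hump whose height is bounded below, independently of the Reynolds number and the forcing. With molecular damping, the only possible leading correction to Kolmogorov's spectrum is $B(k\eta)^{4/3}$, and we find $B>0$ in closed form. We also prove this law for EDQNM spectra that have a Kolmogorov plateau. The proofs rest on a positivity property of a smoothed energy flux.

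## I. Introduction

The energy spectrum of a turbulent flow is usually compared with Kolmogorov's spectrum by writing

$$E(k)=f(k)E_K(k),\qquad E_K(k)=K\epsilon^{2/3}k^{-5/3},\tag{1}$$

where $\epsilon$ is the energy supply rate and $K$ is Kolmogorov's constant. The compensated spectrum $f$ is close to 1 in the inertial range. It decays for $k\eta\gtrsim1$, where $\eta=(\nu^3/\epsilon)^{1/4}$ and $\nu$ is the viscosity. Before decaying, it rises above 1. This is the *bottleneck effect*, and we ask whether it survives as the Reynolds number tends to infinity.

Measurements have not decided the question. The simulations of Donzis and Sreenivasan [1] show a peak near $k\eta=0.13$ that weakens as $R_\lambda^{-0.04}$, where $R_\lambda$ is the Taylor-scale Reynolds number. Küchler et al. [2] found a similar trend in a wind tunnel, although their data for $R_\lambda>3000$ also allow a constant height. Numerical solutions of spectral closures show the hump as well [3–5]. In the eddy-damped quasi-normal Markovian (EDQNM) closure it is about 20% high [5].

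Several explanations have been offered. Falkovich [6] attributed the hump to the viscous removal of interacting triads, and obtained $f-1\propto(k/k_p)^{4/3}/\ln(k_p/k)$ with $k_p\sim1/\eta$. Yakhot and Zakharov [7] obtained $f-1\propto k^{2/3}$. Lohse and Müller-Groeling [8] derived $f-1\propto k^2$ from a fitted structure function. Su et al. [9] used a model structure function to relate the weakening of the hump to intermittency. Frisch et al. [5] interpreted the hump as incomplete thermalization.

Verma and Donzis [10] proposed that the hump compensates for an inertial range too short to receive the nonlocal part of the energy transfer. Their semiquantitative estimate of its height is $1-\mathrm{const}\,(\log Re)^{2/3}$, and they predicted that it vanishes at about four decades of inertial range. The data of Ref. [2] support this law as well as they support a power law.

To our knowledge, the presence of the hump has not been proved for any triadic closure of the Navier–Stokes equations. In this paper we prove it, uniformly in the Reynolds number, for the closure of Ref. [10]. We also determine the exponent and amplitude of the bottleneck correction when molecular damping is included.

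## II. The Reason for the Persistence of the Bottleneck

The idea is the following. The flux through a sharp wavenumber sphere contains forward and backward transfers, so it is unclear how it responds to a change in the spectrum. We show that a suitably smoothed flux increases with the spectrum. A spectrum without a hump therefore carries at most the flux of Kolmogorov's spectrum. Viscosity then reduces the flux through a small wavenumber $\kappa$ by more than it dissipates below $\kappa$, so such a spectrum cannot be stationary. The comparison is made at fixed $\kappa\eta$, and lengthening the inertial range does not affect it.

### A. Formalism

We choose units with $\epsilon=\nu=\eta=1$. The stationary one-loop energy equation is [5, 11, 12]

$$T(k)+F(k)=2k^2E(k),\tag{2}$$

$$T(k)=\iint\theta\,\frac{xy+z^3}{q}\,E(q)\left[k^2E(p)-p^2E(k)\right]dp\,dq,\qquad \theta=\frac1{\gamma(k)+\gamma(p)+\gamma(q)}.\tag{3}$$

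The integral is over triangles with sides $k,p,q$, and $x,y,z$ are the cosines of the opposite angles. The forcing $F\ge0$ has unit integral and vanishes for $k>k_f$. Large Reynolds number means small $k_f$.

Let $\Omega(k)=\int_0^kq^2E\,dq$. We consider three damping rates:

$$\text{I: }\gamma=ak^{2/3},\qquad \text{II: }\gamma=ak^{2/3}+k^2,\qquad \text{III: }\gamma=\lambda\,\Omega(k)^{1/2}+k^2.\tag{4}$$

Model I is that of Verma and Donzis, with $a=\nu^*K^{1/2}$, where $\nu^*$ is their renormalized viscosity parameter. Summing their mode-to-mode transfer over the giving mode yields Eq. (3) up to normalization. (The last monomial of their $T_3$ should be read as $yz^2$, as equipartition requires.) Model II adds molecular damping. Model III is the standard EDQNM closure, for which we put $a=\lambda(3K/4)^{1/2}$. Our results hold for all positive $a$ and $\lambda$.

A *stationary state* of model I or II is a solution $E\ge0$ of Eq. (2) with $\int(1+k^2)E\,dk<\infty$.

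Write $k^2=p^2+q^2+2pq\mu$ and $s=1-\mu^2$. For a triangle,

$$kp(xy+z^3)=sA_p,\qquad A_p=p^2-\frac{q^2(p^2+pq\mu)}{k^2}.$$

Multiply Eq. (3) by a bounded function $\phi(k)$, integrate, and exchange $k$ and $p$ in the second term. Using $k\,dk=pq\,d\mu$ and symmetrizing in $p,q$, we get

$$\int\phi\,T\,dk=\iint W(p,q)E(p)E(q)\,dp\,dq,\tag{5}$$

$$W=\frac12\int_{-1}^1s\,\theta\left\{A_p[\phi(k)-\phi(p)]+A_q[\phi(k)-\phi(q)]\right\}d\mu.$$

The integrals converge absolutely because $s|A_p|\le p^2+pq$. The choice $\phi=1$ gives $2\int k^2E\,dk=1$.

From now on we take

$$\phi(k)=\frac{k^2}{k^2+\kappa^2},$$

and denote the right side of Eq. (5) by $\Pi_\kappa[E]$. It is the average of the usual flux $\Pi(k)$ with the weight $\phi'(k)$. Equation (2) gives

$$\Pi_\kappa[E]+2Y_\kappa[E]=1-\int\phi F\,dk,\qquad Y_\kappa[E]=\kappa^2\int\phi E\,dk,\tag{6}$$

where $0\le\int\phi F\,dk\le k_f^2/\kappa^2$.

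For $\gamma=ak^{2/3}$, the flux $\Pi_\kappa[E_K]$ is independent of $\kappa$. It is finite and positive by Sec. II C, and $K$ is fixed as usual by setting it equal to 1.

### B. Bottleneck Effect in the Energy Spectrum

We now state the results. "Somewhere" means on a set of positive measure.

**Theorem 1 (persistence).** *For each of models I and II there are constants $h>0$ and $0<k_0<k_1<k_2$, depending only on $a$, such that every stationary state with $k_f\le k_0$ satisfies*

$$f<1+h\ \text{ somewhere in }[k_0,k_1],\qquad f>1+2h\ \text{ somewhere in }[k_1,k_2].$$

The function $f$ must come down again, since $\int k^{1/3}f\,dk<\infty$. Hence there is a hump of height at least $h$, whether it is measured from the Kolmogorov level or, as in Ref. [1], from the preceding minimum.

The next two theorems describe the rising side of the hump. Define

$$B=0\ \ \text{(model I)},\qquad B=\frac5{7a}\ \ \text{(model II)},\qquad B=\frac{20}{23a}\ \ \text{(model III)}.\tag{7}$$

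**Theorem 2 (bottleneck correction).** *Consider model I or II. Let $B'>0$ with $B'\ne B$, and let $0<k_+\le k_*=\frac12(a/6)^{3/4}$. There is $k_-\in(0,k_+)$, depending only on $a,B',k_+$, such that every stationary state with $k_f\le k_-$ satisfies, somewhere in $[k_-,k_+]$,*

$$f>1+B'k^{4/3}\ \text{ if }B'<B,\qquad f<1+B'k^{4/3}\ \text{ if }B'>B.$$

For model III we work at infinite Reynolds number and assume a plateau.

**Theorem 3 (EDQNM).** *In model III, let $f\ge0$ be bounded, with $f\to1$ as $k\to0$. Suppose that $\Pi_\kappa+2Y_\kappa=1$ for all $\kappa>0$. Then either $(f-1)/k^{4/3}$ is unbounded both above and below as $k\to0$, or*

$$\lim_{k\to0}\frac1{\ln(1/k)}\int_k^1\frac{f(r)-1}{r^{4/3}}\,\frac{dr}r=B.\tag{8}$$

*In both cases $\liminf_{k\to0}(f-1)/k^{4/3}\le B\le\limsup_{k\to0}(f-1)/k^{4/3}$. In particular, the spectrum overshoots its plateau.*

### C. Monotonicity of the Energy Flux

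Put

$$S=p^2+q^2,\quad b=\frac{2pq}S,\quad c=\frac{\kappa^2}S,\quad u=\frac{k^2}S=1+b\mu,\quad t=\frac su,\quad \beta=-u\,\partial_u\ln\theta,$$

where the derivative is at fixed $p,q$. Then $0<b\le1$, $0\le u\le2$ and $0\le t\le\min(2,1/u)$. For the $\theta$ of Eq. (3), $\beta=k\gamma'(k)\theta/2$. Below, $C$ denotes a constant that may change from line to line.

**Lemma 1.** *For any positive $\theta$ that is absolutely continuous in $\mu$, we have $W=\kappa^2\phi(p)\phi(q)V$, where*

$$V=\frac1{16}\int_{-1}^1\frac{s\,\theta H}{u+c}\,d\mu,\qquad H=8c+4b^2t+(4-7b^2-4c)\,nt,\qquad n=\frac u{u+c}+\beta.\tag{9}$$

*If $0\le\beta\le1/3$, then $H\ge c+(1-3\beta)s/2>0$.*

*Proof.* Let $P=p^2$, $Q=q^2$ and $m=pq\mu$. Then

$$A_p(k^2-P)=m(2P-Q)+\frac{PQ(P+m)}{k^2}.$$

The braces in $W$ therefore equal $\kappa^2N/[(k^2+\kappa^2)(P+\kappa^2)(Q+\kappa^2)]$, with

$$N=\kappa^2(PQ+mS)+m(6PQ-S^2)+\frac{PQ(2PQ+mS)}{k^2}.$$

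Since $(b+\mu)/u=\mu+bt$, this is

$$N=\frac{S^3}8\left[b^2(2c+b^2t)-b\mu(4-7b^2-4c)\right].$$

Let $\Theta=\theta/(u+c)$, so that $-u\,\partial_u\ln\Theta=n$. Integration by parts gives

$$\int s\mu\,\Theta\,d\mu=\frac14\int s^2\,\partial_\mu\Theta\,d\mu=-\frac b4\int s\,\Theta\,nt\,d\mu.$$

Hence $\int s\Theta N\,d\mu=(S^3b^2/32)\int s\Theta H\,d\mu$. With $b^2S^2=4PQ$ this proves Eq. (9).

At fixed $u,t,c,\beta$, the expression $H$ is affine in $b^2$, so it suffices to bound it at $b^2=0$ and $b^2=1$.

At $b^2=0$ we have $H=8c+4(1-c)nt$. If $c\le1$, then $nt\ge s/(u+c)\ge s/3$. If $c\ge1$, then $nt\le1/c+2\beta\le5/3$. In either case $H\ge c+s$.

At $b^2=1$ we have

$$H=8c+(1-3\beta)t-4c\beta t-\frac{ct(4u-3)}{u+c}.$$

Here $4\beta t\le8/3$. When $4u>3$, we also have $t(4u-3)/(u+c)\le(4u-3)/u^2\le4/3$. Thus $H\ge4c+(1-3\beta)t$, and $t\ge s/2$. ∎

For constant $\theta$ and $\kappa\to\infty$, the lemma reduces to the positivity of quasi-normal enstrophy production found by Proudman and Reid [13]. We use three consequences.

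First, $s(1+c)/(u+c)\le t+s\le3$. Whenever $\gamma\ge k^{2/3}/C$ and $0\le k\gamma'\le C\gamma$, as in models I and II, it follows that

$$|V|\le C\max(p,q)^{-2/3}.\tag{10}$$

Second, $k^{2/3}\le p^{2/3}+q^{2/3}$ gives $0\le\beta\le1/6$ in model I. In model II it gives $0\le\beta\le1/6+k^{4/3}/(2a)$, which is at most $1/4$ for $p,q\le k_*$. In these cases $H/(u+c)\ge s/16$, so

$$V\ge\frac1{240}\min_\mu\theta>0\qquad(\text{model I: all }p,q;\ \ \text{model II: }p,q\le k_*).\tag{11}$$

Third, as $q/p$ and $\kappa/p$ tend to zero, Eq. (9) gives

$$V\to\frac4{15}(\theta-u\,\partial_u\theta)\Big|_{k=p,\,q=0}=V_0(p),\qquad V_0(p)=\frac{4\gamma(p)+p\gamma'(p)}{30\,\gamma(p)^2}.\tag{12}$$

The integral $\int V_0E\,dp$ is Kraichnan's eddy viscosity [14], integrated by parts.

Positivity allows us to discard the forcing range without any assumption on the spectrum there.

**Lemma 2.** *Every stationary state of model I or II satisfies $\Omega(k)\le C_0k^{4/3}$ for all $k$, where $C_0$ depends only on $a$. Any $E\ge0$ obeying such a bound satisfies $Y_\kappa\le C\kappa^{4/3}$ and*

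$$\left|\Pi_\kappa[E]-\iint_{[k_-,k_+]^2}WE(p)E(q)\,dp\,dq\right|\le C\left[\left(\frac{k_-}\kappa\right)^{4/3}+\left(\frac\kappa{k_+}\right)^{4/3}\right],\tag{13}$$

*where $C$ depends only on $a$ and $C_0$.*

*Proof.* For a stationary state, $\Pi_\kappa\le1$ and $Y_\kappa\le\Omega(\infty)=1/2$. By Eq. (10), pairs with $\max(p,q)>k_*$ contribute at most $CY_\kappa\int_{k_*}^\infty p^{-2/3}E\,dp\le C$ in absolute value. The remaining pairs contribute positively. For $\kappa\le k_*$, Eq. (11) shows that those with $p,q\le\kappa$ contribute at least $\kappa^{-8/3}\Omega(\kappa)^2/C$. This proves the bound on $\Omega$ below $k_*$. Above $k_*$ it follows from $\Omega\le1/2$.

The integral of a positive decreasing function against $d\Omega$ is at most its integral against $d(C_0k^{4/3})$. This gives $Y_\kappa=\int\kappa^2(k^2+\kappa^2)^{-1}d\Omega\le C\kappa^{4/3}$. In the same way, pairs with $\min(p,q)<k_-$ contribute at most

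$$C\,\Omega(k_-)\int\frac{p^{-2/3}\,d\Omega(p)}{p^2+\kappa^2}\le C(k_-/\kappa)^{4/3},$$

and pairs with $\max(p,q)>k_+$ contribute at most $CY_\kappa\int_{k_+}^\infty p^{-8/3}d\Omega\le C(\kappa/k_+)^{4/3}$. ∎

In model I, the eddy-viscosity limit $V_0(p)=7/(45ap^{2/3})$ is also an upper bound.

**Lemma 3.** *In model I, $\phi(p)V\le V_0(p)$ for all $p,q,\kappa$. For $q\le p/8$,*

$$V_0(p)-\phi(p)V\ge\tfrac15(q/p)^{2/3}V_0(p).\tag{14}$$

*Proof.* Let $\zeta=1/(1+c)$, so that $\phi(p)\le\zeta$. We first show that

$$J:=\zeta\int\frac{sH}{u+c}\,d\mu\le\frac{224}{45}.\tag{15}$$

With $e=u/(u+c)$,

$$\frac{sH}{u+c}=\frac{8cs}{u+c}+t^2\left[4(1-b^2-c)e^2+b^2(4e-3e^2)+\beta e(4-7b^2-4c)\right].$$

Since $0\le\beta\le1/6$, the last two terms in brackets add up to at most $\frac43b^2+\frac23(1-b^2)$.

Expansion in powers of $b$ gives

$$I_1(b):=\int t\,d\mu=\sum_{j\ge0}\frac{4b^{2j}}{(2j+1)(2j+3)}\le\frac43+\frac23b^2,$$

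$$I_2(b):=\int t^2d\mu=8\int_0^1\frac{r^2(1-r^2)}{1-b^2r^2}\,dr.$$

The function $I_2$ increases from $16/15$ to $8/3$. By the Cauchy–Schwarz inequality, $1/I_2$ is concave in $b^2$, so $I_2\le\frac{16}{15}\big/\left[(1-b^2)+\frac25b^2\right]$.

We have $\int s(u+c)^{-1}d\mu=\zeta I_1(b\zeta)$ and $\int t^2e^2d\mu=\zeta^2I_2(b\zeta)$. Therefore

$$\begin{aligned}\frac J\zeta&\le(1-\zeta)\left[8I_1(b\zeta)-4\zeta I_2(b\zeta)\right]+I_2(b)\left[\left(4\zeta^2+\tfrac23\right)(1-b^2)+\tfrac43b^2\right]\\&\le(1-\zeta)\left(\tfrac{32}3+\tfrac{16}{15}\zeta\right)+\tfrac{16}{15}\max\left(4\zeta^2+\tfrac23,\ \tfrac{10}3\right).\end{aligned}$$

Thus $45J$ is at most the larger of

$$512\zeta-432\zeta^2+144\zeta^3\qquad\text{and}\qquad640\zeta-480\zeta^2+48\zeta^2(1-\zeta).$$

The first has derivative $80+432(1-\zeta)^2>0$ and equals 224 at $\zeta=1$. The second is at most $640/3+64/9<224$. This proves Eq. (15).

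Since $H\ge0$ and $k\ge|p-q|$, we obtain

$$\phi(p)V\le\frac{14}{45a\left(p^{2/3}+q^{2/3}+|p-q|^{2/3}\right)}.$$

The sum in the denominator is always at least $2p^{2/3}$. For $r=q/p\le1/8$ it is at least $p^{2/3}(2+r^{2/3}-r)\ge p^{2/3}(2+r^{2/3}/2)$. Both claims follow. ∎

### D. Bottleneck Effect in the Energy Flux

We now compute how the flux responds to molecular damping and to a correction in the spectrum. Let

$$\xi(k)=\min(k^{4/3},1),\qquad\omega(r)=\min(r,r^{-4/3}).$$

**Lemma 4.** *Let $f\ge0$ be bounded. In model III assume also that $f\to1$ as $k\to0$. Then*

$$\Pi_\kappa[fE_K]=1+L_\kappa[f-1]+R_\kappa+O\!\left(\int\omega(r/\kappa)\left[(f-1)^2+\xi^2\right]\frac{dr}r\right).\tag{16}$$

*Here $L_\kappa[g]=\int\ell(r/\kappa)g(r)\,dr/r$ with $|\ell|\le C\omega$, and $\ell$ and $R_\kappa$ do not depend on $f$. There is $A>0$ such that, for every real $B'$,*

$$L_\kappa[B'\xi]+R_\kappa=\left[A(B'-B)+o(1)\right]\kappa^{4/3}\ln(1/\kappa)\qquad(\kappa\to0).\tag{17}$$

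*Proof.* By Eq. (9), $\Pi_\kappa=\int\mathcal G\,dm_\kappa$, where

$$dm_\kappa=\kappa^2\phi(p)\phi(q)(pq)^{-5/3}\max(p,q)^{-2/3}\,dp\,dq\,d\mu,$$

$$\mathcal G=K^2f(p)f(q)\max(p,q)^{2/3}\frac{s\theta H}{16(u+c)}.$$

*The measure.* Each leg $j\in\{k,p,q\}$ has marginal at most $C\omega(j/\kappa)\,dj/j$. To see this, set $\kappa=1$ by scaling. Integration over $q$ bounds the density of $p$ by $C\min(p^{1/3},p^{-7/3})$. For $k$, use $d\mu=k\,dk/(pq)$ and restrict by symmetry to $|p-k|\le q\le p$. The ranges $p\le2k$ and $p>2k$ contribute at most

$$Ck^{-7/3}\phi(2k)\int_0^{2k}\phi(q)q^{-5/3}dq\qquad\text{and}\qquad Ck^2\int_{2k}^\infty\phi(p)^2p^{-6}dp.$$

Both are bounded by $C\min(k,k^{-7/3})$, as required.

Define the average $\bar g(k)=\frac43k^{-4/3}\int_0^kr^{1/3}g\,dr$. Since $r^{4/3}\int_r^\infty\omega(j)j^{-7/3}dj\le C\omega(r)$, every $g\ge0$ satisfies

$$\int\left[g(j)+\bar g(j)\right]dm_\kappa\le C\int\omega(r/\kappa)\,g(r)\,\frac{dr}r.\tag{18}$$

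*The expansion.* In model III,

$$\gamma=ak^{2/3}\left(\bar f^{1/2}+k^{4/3}/a\right),\qquad k\gamma'=ak^{2/3}\left(\tfrac23f\bar f^{-1/2}+2k^{4/3}/a\right).$$

For model II, replace $f$ and $\bar f$ by 1 in these two formulas. For model I, also drop the terms $k^{4/3}/a$.

Thus $\mathcal G$ is a smooth function of the values of $(f,\bar f,j^{4/3})$ on the three legs. Near $(1,1,0)$ its first two derivatives are bounded, uniformly in the triad and in $\kappa$. It is also bounded over all triads, because the hypotheses on $f$ imply the conditions for Eq. (10).

Expand $\mathcal G$ to first order about $(1,1,0)$, writing $\xi(j)$ for $j^{4/3}$. The remainder is at most $C\sum_j[(f-1)^2+(\bar f-1)^2+\xi^2]$. Near $(1,1,0)$ this is Taylor's theorem, and elsewhere it follows from boundedness. The terms linear in $f-1$ and $\bar f-1$ define $L_\kappa$, and the linear molecular term defines $R_\kappa$. Scale invariance, Eq. (18) and Jensen's inequality now give Eq. (16) and the bound on $\ell$.

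*The logarithm.* Triads with $\max(p,q)>1/2$ contribute $O(\kappa^{4/3})$ to the left side of Eq. (17). On the other triads all legs are at most 1, and the first-order perturbation is

$$\frac{\delta E}E=B'j^{4/3},\qquad\frac{\delta\gamma}\gamma=\left(\rho B'+\frac\sigma a\right)j^{4/3}.$$

Here $(\sigma,\rho)=(0,0)$, $(1,0)$ and $(1,\frac14)$ in models I, II and III respectively.

This perturbation is homogeneous of degree $4/3$. After restricting to $q<p$ by symmetry and rescaling by $\kappa$, its contribution is

$$2\kappa^{4/3}\int_0^{1/(2\kappa)}\Phi(p)\,\frac{dp}p,$$

where $\Phi$ is independent of $\kappa$, bounded, and $O(p)$ at the origin. Equation (12) is linear in $\theta$, so it applies to the perturbation too. Dominated convergence in $q$ then gives $\Phi(\infty)=Y_1[E_K]\,p\,\delta(V_0E)$. We have $Y_1[E_K]=\pi K/\sqrt3$ and

$$p\,\delta(V_0E)=\frac K{30a}\left[\frac{14}3B'-\frac{10}3\left(\rho B'+\frac\sigma a\right)\right].$$

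This proves Eq. (17) with

$$A=\frac{2\pi K^2(7-5\rho)}{45\sqrt3\,a},\qquad B=\frac{5\sigma}{(7-5\rho)a},$$

in agreement with Eq. (7). ∎

Note that $\int\omega(r/\kappa)\xi^2\,dr/r=O(\kappa^{4/3})$. The dissipation term in Eq. (6) is of the same order, so neither can balance the logarithm in Eq. (17).

### E. Estimation of the Hump

*Proof of Theorem 2.* Take $\kappa$ small and set $k_-=\kappa^2$. By Eq. (6) and Lemma 2, every stationary state with $k_f\le k_-$ satisfies

$$\iint_{[k_-,k_+]^2}WE(p)E(q)\,dp\,dq=1+O(\kappa^{4/3}),\tag{19}$$

with a constant depending only on $a$ and $k_+$. For the trial spectrum $E_1=(1+B'\xi)E_K$, Lemmas 2 and 4 give

$$\iint_{[k_-,k_+]^2}WE_1(p)E_1(q)\,dp\,dq=1+\left[A(B'-B)+o(1)\right]\kappa^{4/3}\ln(1/\kappa).\tag{20}$$

Fix $\kappa$ so small that the logarithmic term dominates the error in Eq. (19). This choice does not depend on the stationary state.

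If $B'<B$, the integral (20) is smaller than the integral (19). Since $W\ge0$ on the square by Eq. (11), the inequality $E\le E_1$ cannot hold throughout $[k_-,k_+]$. If $B'>B$, the same argument excludes $E\ge E_1$. ∎

*Proof of Theorem 1.* We first establish the overshoot. In model II, apply Theorem 2 with $B'=B/2$, and take $[k_1,k_2]=[k_-,k_+]$ and $2h=B'k_-^{4/3}$.

In model I, suppose that there is no uniform overshoot. Then for each integer $i\ge2$ there is a stationary state with $k_f\le1/i$ and $f\le1+1/i$ on $[1/i,i]$. A subsequence converges weak-* in $L^\infty$ on compact subintervals of $(0,\infty)$ to a spectrum $0\le E\le E_K$. The kernel $W$ is continuous on compact squares, and Lemma 2 controls the tails uniformly. Hence

$$\Pi_\kappa[E]+2Y_\kappa[E]=1\qquad\text{for all }\kappa>0.$$

Put $D=E_K-E\ge0$. It is not identically zero, because $\int k^2E\,dk\le1/2$. Since $\Pi_\kappa[E_K]=1$ and $W$ is symmetric,

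$$\iint\phi(p)V\,D(p)\,dp\,dZ_\kappa(q)=2Y_\kappa[E],\qquad dZ_\kappa=\kappa^2\phi(q)(E_K+E)\,dq.\tag{21}$$

The total mass of $dZ_\kappa$ is $|Z_\kappa|=2Y_\kappa[E]+Y_\kappa[D]$, which is at least $\pi K\kappa^{4/3}/\sqrt3$. Its mass above any fixed $q>0$ is $O(\kappa^2)$. The normalized measure therefore concentrates at $q=0$ as $\kappa\to0$. Divide Eq. (21) by $|Z_\kappa|$. Equation (12) and Fatou's lemma then give

$$\int_0^\infty V_0D\,dp\le1.\tag{22}$$

In words, the eddy viscosity of the missing energy cannot exceed the molecular viscosity. Together with $D\le E_K$, this implies $\int D\,dp<\infty$.

Equations (21) and (22) yield

$$\iint\left[V_0(p)-\phi(p)V\right]D(p)\,dp\,dZ_\kappa(q)\le|Z_\kappa|-2Y_\kappa[E]=Y_\kappa[D]\le\kappa^2\int D\,dp.$$

By Lemma 3 the integrand on the left is nonnegative. Choose $p_0>0$ with $\int_{p_0}^\infty D\,dp>0$, and keep only $p>p_0$ and $\kappa<q<p_0/8$. By Eq. (14), the left side is at least

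$$\frac{K\kappa^2}{10}\,\ln\frac{p_0}{8\kappa}\int_{p_0}^\infty p^{-2/3}V_0D\,dp.$$

This is a contradiction as $\kappa\to0$. The overshoot therefore holds for some $i$, with $2h=k_1=1/i$ and $k_2=i$.

Finally, in either model, apply Theorem 2 with $B'=B+1$ and with $k_+\le\min(k_1,k_*)$ so small that $B'k_+^{4/3}<h$. Take $k_0$ to be the resulting $k_-$. Then $f<1+h$ somewhere in $[k_0,k_1]$. ∎

### F. Bottleneck Effect with Self-Consistent Damping

In model III, adding energy also shortens the triad time $\theta$, so Eq. (11) is not enough. We first show that the net response to a power-law perturbation is still positive.

**Lemma 5.** *In model III, $M(\alpha)=\int\ell(r)r^\alpha\,dr/r$ is continuous and positive for $0\le\alpha<4/3$. Moreover, $\tau M(4/3-\tau)\to A$ as $\tau\to0^+$.*

*Proof.* Continuity follows from $|\ell|\le C\omega$. The perturbation $\delta E/E=j^\alpha$ produces $\delta\gamma/\gamma=\rho_\alpha j^\alpha$, with $\rho_\alpha=2/(4+3\alpha)$. Hence $M(\alpha)$ is the model I flux of $E_K$ at $\kappa=1$, with $\theta$ replaced by $\theta\psi$, where

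$$\psi=U-\rho_\alpha X,\qquad U=p^\alpha+q^\alpha,\qquad X=\frac{\sum_jj^{\alpha+2/3}}{\sum_jj^{2/3}}.$$

Let $w=k^{2/3}/\sum_jj^{2/3}\le1/2$. Differentiation shows that the exponent $\beta$ belonging to $\theta\psi$ obeys

$$\beta\psi=\frac w3\left[U-2\rho_\alpha X+\frac{2+3\alpha}{4+3\alpha}\,k^\alpha\right].$$

Both $k^\alpha$ and $X$ are at most $\max(1,2^{\alpha-1})U$. It follows that $2\rho_\alpha X\le U$, and that the last term in brackets is at most $\frac34\,2^{1/3}U<U$. Therefore $\psi>0$ and $0\le\beta\le1/3$, and Lemma 1 gives $M(\alpha)>0$.

For $0<\alpha=4/3-\tau$,

$$\int L_\kappa[\xi]\,\kappa^{-\alpha}\frac{d\kappa}\kappa=M(\alpha)\left(\frac1\tau+\frac1\alpha\right).$$

By Eq. (17) the left side is $[A+o(1)]/\tau^2$, which proves the last claim. ∎

*Proof of Theorem 3.* Suppose that $(f-1)/k^{4/3}$ is bounded on one side near $k=0$. Choose $B'$ so that $g=f-1-B'\xi$ has one sign on $(0,\infty)$.

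For any $\delta>0$ we have $g^2\le\delta|g|$ near the origin. The remaining wavenumbers contribute $O(\kappa^{4/3})$ to the remainder in Eq. (16). The energy balance and Lemma 4 thus give, for $\kappa\le1/2$,

$$L_\kappa[g]=\left[A(B-B')+o(1)\right]\kappa^{4/3}\ln\frac1\kappa+O\!\left(\delta\int\omega(r/\kappa)|g|\,\frac{dr}r\right).\tag{23}$$

The $o(1)$ term may depend on $\delta$, but the constant in the last term does not. For $\kappa\ge1/2$, $L_\kappa[g]$ is bounded.

We first show that $G(\alpha)=\int|g|r^{-\alpha}dr/r$ is finite for $0<\alpha<4/3$. As in Landau's theorem on transforms of positive functions, only real exponents matter. Fix $\alpha_1<4/3$ and let $M_0>0$ be the minimum of $M$ on $[0,\alpha_1]$. For $0<\alpha\le\alpha_1$ and small $d>0$, put

$$\chi(\kappa)=\kappa^{-\alpha}\min(\kappa/\kappa_0,1)^d.$$

The ratio $\chi(r/v)/[v^\alpha\chi(r)]$ lies between $\min(v,1/v)^d$ and $\max(v,1/v)^d$. Hence, uniformly in $r$, $\kappa_0$ and $\alpha$,

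$$\int\ell(r/\kappa)\chi(\kappa)\frac{d\kappa}\kappa=\left[M(\alpha)+O(d)\right]\chi(r),\qquad\int\omega(r/\kappa)\chi(\kappa)\frac{d\kappa}\kappa\le C\chi(r).$$

Suppose that $\alpha<d$ or $G(\alpha-d)<\infty$, so that $\int\chi|g|\,dr/r$ is finite. Integrate $L_\kappa[g]$ against $\chi\,d\kappa/\kappa$ and use Eq. (23). Since $g$ has one sign, for sufficiently small $d$ and $\delta$ we get

$$\frac{M_0}2\int\chi|g|\,\frac{dr}r\le C\int_0^{1/2}\kappa^{4/3-\alpha}\ln\frac1\kappa\,\frac{d\kappa}\kappa+C\int_{1/2}^\infty\kappa^{-\alpha}\frac{d\kappa}\kappa.$$

The right side is finite and independent of $\kappa_0$. Letting $\kappa_0\to0$ gives $G(\alpha)<\infty$. Finitely many steps of size $d$ cover $(0,\alpha_1]$.

Now put $\alpha=4/3-\tau$ and $\hat g=\int g\,r^{-\alpha}dr/r$, so that $|\hat g|=G(\alpha)$. Integrating against $\kappa^{-\alpha}d\kappa/\kappa$ and using Lemma 5, we find

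$$[A+o(1)]\,\tau\hat g=A(B-B')+o(1)+O(\delta\,\tau|\hat g|)\qquad(\tau\to0^+).$$

Since $\delta$ is arbitrary, $\tau\hat g\to B-B'$. The range $r>1$ does not contribute to this limit.

Karamata's theorem [15] states that if $\Lambda\ge0$ and $\tau\int_0^\infty\Lambda(v)\exp(-\tau v)\,dv$ has a finite limit as $\tau\to0^+$, then $v_1^{-1}\int_0^{v_1}\Lambda\,dv$ has the same limit as $v_1\to\infty$. Applying it to $\Lambda=|g|/r^{4/3}$, with $v=\ln(1/r)$, gives Eq. (8). The inequalities in the theorem follow. ∎

## III. Conclusions

We have shown that in the one-loop theory of energy transfer the bottleneck is required by the energy balance, however long the inertial range is. Its height is bounded below uniformly in the Reynolds number, so the disappearance predicted by Verma and Donzis [10] does not occur in their closure. Nonlocal transfer is essential, as they argued. Their estimate, however, counts the shells available to a sphere in the middle of the inertial range. For a sphere at fixed $k\eta$, the number of available shells does not grow with the Reynolds number.

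With molecular damping, the only leading-order law compatible with the energy balance for $k_f\eta\to0$ and small $k\eta$ is

$$E(k)\simeq K\epsilon^{2/3}k^{-5/3}\left[1+B\,(k\eta)^{4/3}\right].$$

The values $\nu^*=0.38$ and $K=1.58$ of Ref. [10] give $B\approx1.5$ in model II. The usual EDQNM values $\lambda=0.36$ and $K\approx1.4$ [12] give $B\approx2.4$. No parameter is fitted to the hump.

The mechanism of viscous suppression and the power $4/3$ both appear in Falkovich's work [6]. In models II and III, our theorems exclude his inverse logarithm and fix the amplitude. They also exclude the exponents $2/3$ and $2$ of Refs. [7, 8] as asymptotic laws, although these may fit the spectrum near its peak.

The results have definite limits. They apply to every stationary state, but we have not proved that such states exist or are unique. We have not obtained a useful numerical value of $h$. The correction law is established in the sense of Theorems 2 and 3, which allow oscillations about it, and the EDQNM theorem assumes a bounded compensated spectrum with a plateau.

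Finally, the theorems concern closures, which contain no intermittency. They do not decide whether the slow decrease seen in Refs. [1, 2] continues in real turbulence. They do show that if it continues to zero, the cause lies outside the one-loop energy transfer considered here. Intermittency, as proposed in Ref. [9], is one candidate.
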